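\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\cF{\mathcal{F}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\rk{\medskip\noindent{\sc Remark.} }
\newcommand\rks{\medskip\noindent{\sc Remarks.} }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Fractional edge-decompositions without eigenvalues]{Fractional edge-decompositions of dense hypergraphs without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dukes showed that every large $t$-uniform hypergraph of local density at least $1-C(t)k^{-2t}$ has a fractional decomposition into cliques on $k$ vertices. We give a one-page proof, with a better constant, from Vandermonde's identity, a union bound and a contraction. A second short argument, based on a local lemma for signed weights, lowers the exponent from $2t$ to $t-1$. This is the exponent conjectured by Glock, K\"uhn and Osthus.
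\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $t\ge 2$. A $t$-\emph{graph} $G$ consists of a set $V$ of $v$ \emph{vertices} and a set $E\subseteq\binom{V}{t}$ of \emph{edges}. The other $t$-subsets of $V$ are \emph{non-edges}, and a \emph{clique} is a subset of $V$ containing no non-edge. We write $K_k^t$ for the complete $t$-graph on $k$ vertices, and $[k]$ for $\{1,\dots,k\}$.

Call $G$ $(1-\epsilon)$-\emph{dense} if each $(t-1)$-subset of $V$ lies in at least $(1-\epsilon)(v-t+1)$ edges. All we use is that each such subset then lies in at most $\epsilon v$ non-edges.

When weights are placed on cliques, the \emph{coverage} of an edge is the total weight of the cliques containing it. A \emph{fractional decomposition} of $G$ into copies of $K_k^t$ is a nonnegative rational weighting of the $k$-vertex cliques in which every edge has coverage $1$. The following standard fact is needed only in Section~\ref{sec:exponent}.

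\begin{lemma}\label{evident}
Suppose nonnegative real weights on the cliques with at least $k$ vertices give every edge the same positive coverage. Then $G$ has a fractional decomposition into copies of $K_k^t$.
\end{lemma}

\begin{proof}
Replace each clique of size $s$ and weight $a$ by its $k$-subsets, each with weight $a/\binom{s-t}{k-t}$, and rescale. A rational linear system with a nonnegative real solution also has a nonnegative rational one.
\end{proof}

Our main purpose is a simple proof of the theorem of Dukes \cite{Dukes}, which we state with explicit constants.

\begin{thm}\label{main}
Let $k\ge t\ge2$, and suppose
\[
\epsilon\le 2^{-t}\binom{k}{t}^{-2}\qquad\text{and}\qquad v>2^t\binom{k}{t}^2\binom{k}{2}.
\]
Then every $(1-\epsilon)$-dense $t$-graph on $v$ vertices has a fractional decomposition into copies of $K_k^t$.
\end{thm}

Since $\binom kt\le k^t/t!$, this covers all $\epsilon<C(t)k^{-2t}$ with $C(t)=2^{-t}(t!)^2$, which is the form of \cite[Theorem 1.3]{Dukes}. The explicit range obtained there, for sufficiently large $v$, is $\epsilon<\frac12\,3^{-t}\binom kt^{-2}$.

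Before \cite{Dukes}, Yuster \cite{Yuster} had such a result for $\epsilon$ of about $6^{-kt}$. Dukes perturbs the linear system for the complete $t$-graph and, following Garaschuk \cite{Garaschuk}, bounds the norm of its inverse; this uses the eigenvalues of the Johnson scheme. The shortest proofs we know of are two later ones. Barber, K\"uhn, Lo, Montgomery and Osthus \cite{BKLMO} reach $\epsilon$ of order $k^{-(2t-1)}$. They solve a triangular system to build an `edge-gadget' inside $K_{k+t}^t$, bound its coefficients by induction, and average the gadgets with the help of clique counts. Delcourt, Lesgourgues and Postle \cite[\S2]{DLP} solve another triangular system to decompose $K_{tk}^t$ minus an edge, and then average these decompositions to repair an approximate decomposition. With a count of $tk$-cliques, this also gives the order $k^{-2t}$.

We keep the perturbative outlook of \cite{Dukes}, but sample vertices \emph{with replacement}. One closed formula then gives weights with any prescribed coverage, so that eigenvalues, gadgets and larger cliques all become unnecessary. The weight which falls on non-cliques is compensated for by a fixed point. The whole proof is in Sections~\ref{sec:coverage} and~\ref{sec:main}.

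A fixed point can also be used to prove a stronger statement.

\begin{thm}\label{strong}
For $k\ge t\ge2$ there is $v_1(t,k)$ such that, if
\[
\epsilon\le\frac{1}{16t}\binom{20k}{t-1}^{-1}\qquad\text{and}\qquad v>v_1(t,k),
\]
then every $(1-\epsilon)$-dense $t$-graph on $v$ vertices has a fractional decomposition into copies of $K_k^t$.
\end{thm}

So $\epsilon\le c(t)k^{-(t-1)}$ suffices, which is the fractional form of a conjecture of Glock, K\"uhn and Osthus \cite{GKO}. For $t=2$ this is due to Montgomery \cite{Montgomery}, with a better constant. For $t\ge3$, the best previous result we know of is that of \cite{DLP}, with $\epsilon$ of order $k^{-(t-1+\gamma)}$ for any fixed $\gamma>0$. The exponent $t-1$ cannot be lowered, since there are arbitrarily large $K_k^t$-free examples with $\epsilon=O_t(k^{-(t-1)}\log k)$; see \cite{LZ}. Theorem~\ref{strong} is proved in Sections~\ref{sec:local} and~\ref{sec:exponent}, and the proof of Theorem~\ref{main} does not depend on it.

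\section{Coverage and averaging}\label{sec:coverage}

Let $k>t$, and let $x=(x_1,\dots,x_k)$ be uniformly random in $V^k$. For $B\subseteq[k]$, write $x_B$ for the subtuple indexed by $B$. For an edge $T$, let $\E_T$ denote expectation given that $(x_1,\dots,x_t)$ is a fixed ordering of $T$. By symmetry, the choice of ordering will never matter. Throughout, $\|\cdot\|$ is the maximum norm.

We regard a function $h:E\to\mathbb{R}$ as a symmetric function on $V^t$, equal to zero on tuples which do not list an edge. For $0\le j\le t$, let $h_j(x_1,\dots,x_j)$ be the mean of $h(x_1,\dots,x_t)$ over its last $t-j$ arguments. In particular, $h_t=h$. Define a symmetric function on $V^k$, depending linearly on $h$, by
\begin{equation}\label{formula}
w_h(x)=\sum_{B\subseteq[k],\ |B|\le t}\binom{t-k}{t-|B|}\,h_{|B|}(x_B).
\end{equation}
The upper index here is negative, so $\binom{t-k}{t-j}=(-1)^{t-j}\binom{k-j-1}{t-j}$. The absolute values of the coefficients in (\ref{formula}) therefore add up to
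\begin{equation}\label{N}
N=\sum_{j=0}^t\binom kj\binom{k-j-1}{t-j}\le\sum_{j=0}^t\binom kj\binom{k-j}{t-j}=2^t\binom kt .
\end{equation}
The term $j=t$ shows that $N>1$.

\begin{ex}
For triangles in graphs, $N=7$ and
\[
w_h(a,b,c)=h(a,b)+h(a,c)+h(b,c)-h_1(a)-h_1(b)-h_1(c)+h_0 .
\]
On averaging over $c$, everything cancels except $h(a,b)$.
\end{ex}

\begin{lemma}\label{prescribe}
We have $\|w_h\|\le N\|h\|$, and $\E_T[w_h]=h(T)$ for every edge $T$.
\end{lemma}

\begin{proof}
The bound holds because $\|h_j\|\le\|h\|$. Averaging over $x_{t+1},\dots,x_k$ turns $h_{|B|}(x_B)$ into $h_{|A|}(x_A)$, where $A=B\cap[t]$. A given $A\subseteq[t]$ arises from $\binom{k-t}{i}$ sets $B$ of size $|A|+i$. By Vandermonde's identity, its total coefficient is
\[
\sum_{i=0}^{t-|A|}\binom{k-t}{i}\binom{t-k}{t-|A|-i}=\binom{0}{t-|A|},
\]
which is $1$ for $A=[t]$ and $0$ otherwise.
\end{proof}

Call $x$ \emph{good} if its entries are distinct and form a clique, and \emph{bad} otherwise.

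\begin{lemma}\label{union}
If $G$ is $(1-\epsilon)$-dense, then for every edge $T$,
\[
\E_T[\one_{\rm bad}]\le\rho:=\left(\binom kt-1\right)\epsilon+\binom k2\frac1v .
\]
\end{lemma}

\begin{proof}
Any two entries of $x$ agree with probability at most $1/v$. A $t$-subset $J\ne[t]$ of $[k]$ contains some $j>t$. Whatever the other entries are, at most $\epsilon v$ values of $x_j$ make $x_J$ list a non-edge. Now take a union bound.
\end{proof}

\rk
Formula (\ref{formula}) comes from summing the Hoeffding components \cite{Hoeffding} of $h$ over all sets of at most $t$ positions and collecting terms. It is an analogue, for sampling with replacement, of the classical signed solutions to the equations for a $t$-design \cite{Wilson}.

\section{Proof of the main theorem}\label{sec:main}

For $k=t$, give every edge weight $1$. Now let $k>t$ and put $n=\binom kt$. By (\ref{N}) and the hypotheses on $\epsilon$ and $v$,
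\[
N\rho<2^tn\left(\frac{n-1}{2^tn^2}+\frac1{2^tn^2}\right)=1 .
\]
For $h$ in the cube $[-1,1]^E$, define
\[
\Phi(h)(T)=\E_T\big[(N+w_h)\one_{\rm bad}\big]-1\qquad(T\in E).
\]
Lemma~\ref{prescribe} gives $0\le N+w_h\le2N$. So, by Lemma~\ref{union}, the values of $\Phi(h)$ lie between $-1$ and $2N\rho-1$, and $\Phi$ maps the cube to itself. The same two lemmas give $\|\Phi(h)-\Phi(h')\|\le N\rho\,\|h-h'\|$. Hence $\Phi$ is a contraction, and has a fixed point $h$. This $h$ is rational, since it solves a nonsingular rational linear system.

For every edge $T$, Lemma~\ref{prescribe} and the equation $\Phi(h)=h$ now give
\[
\E_T\big[(N+w_h)\one_{\rm good}\big]=\big(N+h(T)\big)-\big(h(T)+1\big)=N-1 .
\]
Of the $v^{k-t}$ tuples in this average, exactly $(k-t)!$ list any given $k$-vertex clique $K\supseteq T$. Therefore the nonnegative rational weights
\[
\frac{(k-t)!}{v^{k-t}}\cdot\frac{N+w_h(K)}{N-1}
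\]
on the $k$-vertex cliques $K$ give every edge coverage $1$. This proves Theorem~\ref{main}. \qed

\rks
The hypotheses were used only to ensure $N\rho<1$. For triangles, this condition reads $14\epsilon+21/v<1$. So any fixed $\epsilon<1/14$ works for large $v$, compared with $1/28$ in \cite{Dukes} and $1/23$ in \cite{Garaschuk}. (The true threshold is $1/4$, by recent work of Delcourt and Postle \cite{DP}.) As in \cite{Dukes}, one can replace $K_k^t$ by any $t$-graph $H$ on $k$ vertices with at least one edge, by averaging over the copies of $H$ in each clique.

\section{A local lemma for signed weights}\label{sec:local}

The union bound in Lemma~\ref{union} has about $k^t$ terms, but only about $k^{t-1}$ of them involve any one position. This suggests using the Lov\'asz local lemma \cite{EL}. We need a version with negative weights. Its proof is the usual induction, carried out for all partial assignments at once. For the link between the local lemma and negative weights, see \cite{Shearer,SS}; for a more elaborate induction with complex weights, see \cite{LY}.

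From now on, put
\[
m=20k,\qquad D=t\binom m{t-1},\qquad\delta=\frac1{16D}.
\]
Adjoin a blank symbol to $V$ to form $\Omega=V\cup\{*\}$. Let $\nu(*)=2$, and let $\nu(u)=-1/v$ for $u\in V$. These weights sum to $1$.

Let $b:\Omega^t\to[0,1]$ be a symmetric function which vanishes whenever an argument is blank, and which satisfies
\begin{equation}\label{sparse}
\sum_{u\in V}b(u_1,\dots,u_{t-1},u)\le2\delta v\qquad\text{for all }u_1,\dots,u_{t-1}\in V.
\end{equation}
For $\cF\subseteq\binom{[m]}t$, $S\subseteq[m]$ and $x\in V^S$, define
\begin{equation}\label{Z}
Z(\cF,x)=\sum_{y\in\Omega^m,\ y_S=x}\ \prod_{i\in[m]\setminus S}\nu(y_i)\prod_{J\in\cF}\big(1-b(y_J)\big).
\end{equation}
Note that $Z(\emptyset,x)=1$.

\begin{lemma}\label{local}
Let $\cF,S,x$ be as above, and let $J\in\binom{[m]}t\setminus\cF$.
\begin{enumerate}
\item We have $0\le Z(\cF\cup\{J\},x)\le(1+4\delta)Z(\cF,x)$.
\item If $J\not\subseteq S$, then also $Z(\cF\cup\{J\},x)\ge(1-4\delta)Z(\cF,x)$.
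\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cF|$, for all $S,x,J$ together. In particular, we may assume that $Z(\cF',\cdot)\ge0$ for all $\cF'\subseteq\cF$. If $J\subseteq S$, then adding $J$ multiplies $Z$ by $1-b(x_J)\in[0,1]$, and (a) follows.

Suppose then that $L=J\setminus S$ is nonempty. For $z\in V^L$, write $xz\in V^{S\cup L}$ for the combined assignment. Since $b$ vanishes on blanks,
\begin{equation}\label{difference}
Z(\cF,x)-Z(\cF\cup\{J\},x)=\left(-\frac1v\right)^{|L|}\sum_{z\in V^L}b\big((xz)_J\big)\,Z(\cF,xz).
\end{equation}
Let $\cF_0$ consist of the members of $\cF$ disjoint from $L$. As $\nu$ sums to $1$, we have $Z(\cF_0,xz)=Z(\cF_0,x)$. There are at most $D$ other members of $\cF$, and none of them is contained in $S$. Restoring them one at a time, we get from the inductive hypothesis that
\[
Z(\cF,xz)\le(1+4\delta)^DZ(\cF_0,x)\qquad\text{and}\qquad Z(\cF,x)\ge(1-4\delta)^DZ(\cF_0,x).
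\]
Now
\[
\left(\frac{1+4\delta}{1-4\delta}\right)^D\le(1-4\delta)^{-2D}\le(1-8\delta D)^{-1}=2,
\]
so $0\le Z(\cF,xz)\le2Z(\cF,x)$. By (\ref{sparse}), the mean of $b((xz)_J)$ over $z$ is at most $2\delta$. Hence (\ref{difference}) has absolute value at most $4\delta Z(\cF,x)$, which proves both parts.
\end{proof}

Write $Z(x)$ for $Z\big(\binom{[m]}t,x\big)$. Since $4\delta\binom mt=(m-t+1)/(4t^2)\le m/16$, repeated use of part (a) gives the following.

\begin{cor}\label{positive}
For all $S\subseteq[m]$ and $x\in V^S$, we have $0\le Z(x)\le e^{m/16}$.
\end{cor}

\section{Improving the exponent}\label{sec:exponent}

We now prove Theorem~\ref{strong}, using the numbers $Z(x)$ as clique weights. They arise by inclusion--exclusion, as in Shearer's measure \cite{Shearer}. In \cite[\S3]{DLP}, inclusion--exclusion is used in this way when the non-edges form a matching. The idea of correcting a small error by slightly varying the target coverage is from \cite{Montgomery,DLP}.

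Let $G$ be $(1-\epsilon)$-dense with $\epsilon\le\delta$. Given $h\in[0,\delta]^E$, let $b$ equal $h$ on tuples listing an edge, $1$ on tuples listing a non-edge, and $0$ on tuples with a blank or a repeated vertex. Then (\ref{sparse}) holds. In this section $x$ is uniformly random in $V^m$, and $\E_T$ again fixes its first $t$ entries to list $T$.

\begin{lemma}\label{marginal}
For every edge $T$,
\begin{equation}\label{total}
2^{t-m}\sum_{[t]\subseteq S\subseteq[m]}\E_T\big[Z(x_S)\big]=1-h(T).
\end{equation}
\end{lemma}

\begin{proof}
For $I\subseteq[m]$, put $F_I=\prod_{J\in\binom It}(1-b(x_J))$. Group the terms of (\ref{Z}) according to the set $I$ of non-blank positions. For $S\supseteq[t]$, this gives
\[
\E_T\big[Z(x_S)\big]=\sum_{S\subseteq I\subseteq[m]}(-1)^{|I\setminus S|}\,2^{m-|I|}\,\E_T[F_I].
\]
On summing over $S$, the signs cancel unless $I=[t]$. The term which remains is $2^{m-t}(1-h(T))$.
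\end{proof}

Let $r_h(T)$ be the part of the left side of (\ref{total}) contributed by those $S$ and $x$ for which $|S|<k$ or $x_S$ has a repeated entry.

\begin{lemma}\label{waste}
If $v$ is large in terms of $t$ and $k$, then $0\le r_h(T)\le\delta$ for all $h$ and $T$.
\end{lemma}

\begin{proof}
We use the standard estimate $\sum_{i\le k}\binom mi\le(em/k)^k=(20e)^k$. By Corollary~\ref{positive},
\[
0\le r_h(T)\le2^{t-m}e^{m/16}(20e)^k+2^te^{m/16}\binom m2\frac1v .
\]
The last term is at most $\delta/2$ for large $v$. Since $1/\delta\le16t(20e)^k$ and $16t\,2^t\le16^k$, the ratio of the other term to $\delta$ is at most
\[
\big(16\cdot2^{-20}e^{5/4}(20e)^2\big)^k<(0.16)^k<\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
By Lemma~\ref{waste}, the polynomial map $h\mapsto\delta-r_h$ takes the cube $[0,\delta]^E$ to itself. By Brouwer's theorem, it has a fixed point $h$. For this $h$ and every edge $T$, the part of the left side of (\ref{total}) not counted in $r_h(T)$ equals
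\[
1-h(T)-r_h(T)=1-\delta .
\]
In that part, $x_S$ lists a set $K\supseteq T$ of $s=|S|\ge k$ distinct vertices. By symmetry, $Z(x_S)$ depends only on $K$; call it $Z(K)$. It is nonnegative by Corollary~\ref{positive}. It is zero unless $K$ is a clique, because a non-edge in $K$ puts a factor $0$ in every term of (\ref{Z}).

There are $\binom{m-t}{s-t}$ sets $S\supseteq[t]$ of size $s$, and for each of them $x_S$ lists $K$ with probability $(s-t)!/v^{s-t}$. So the weights
\[
2^{t-m}\binom{m-t}{s-t}\frac{(s-t)!}{v^{s-t}}\,Z(K),
\]
placed on the cliques $K$ of each size $s$ with $k\le s\le m$, give every edge coverage $1-\delta$. Lemma~\ref{evident} completes the proof.
\end{proof}

\end{document}
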